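\documentclass{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{{\mathbb{N}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\ord}{\operatorname{ord}}

\title{\bf Poles of regular quaternionic functions\\ by comparison of three slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stoppato proved that the poles of a semiregular quaternionic function lie on isolated real points and 2-spheres, and that their order is constant on each sphere except possibly at one point. We give a short proof, based on the remark that the order at one point of a sphere is at most the larger of the orders at any two others. The proof uses no regular product, no factorization and no information on zeros. Her quotient and factorization theorems are also recovered.
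\end{abstract}


\section{Introduction}

Let $\hh$ be the algebra of real quaternions, let $\s=\{I\in\hh : I^2=-1\}$ and, for $I\in\s$, let $L_I=\rr+I\rr$. Given $z=x+iy\in\cc$, we write $z_I=x+yI$. As $I$ varies, $z_I$ describes the set $x+y\s$, which is a 2-sphere or, if $y=0$, a real point. We fix a domain $D\subseteq\cc$ symmetric about the real axis and put
$$\Omega=\{z_I : z\in D,\ I\in\s\}.$$
A disc centered at $0$ gives a ball $B(0,R)\subseteq\hh$, with $0<R\leq\infty$. The \emph{slices} of a function $f$ defined on a subset of $\Omega$ are the functions $f_I(z)=f(z_I)$. The following notions come from \cite{advances} and \cite{poles}.

\begin{defi}\label{definition}
A real differentiable function $f$ from an open subset of $\hh$ to $\hh$ is \textnormal{regular} if $(\partial_x+I\partial_y)f_I=0$ for every $I\in\s$.

Let $\Sigma$ be a relatively closed subset of $\Omega$ which meets every $L_I$ in a discrete set. A regular $f:\Omega\setminus\Sigma\to\hh$ is \textnormal{semiregular} on $\Omega$ if all its slices are meromorphic on $D$. The \textnormal{order} $\ord_f(w_I)$ is the order of the pole of $f_I$ at $w$, taken to be $0$ if $f_I$ is holomorphic or has a removable singularity there.
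\end{defi}

Our aim is a simple proof of the following result, which Stoppato obtained for balls in \cite[Theorem 1.7]{poles} and for general $\Omega$ in \cite{singularities}.

\begin{thm}[Structure of the poles]\label{main}
Let $f$ be semiregular on $\Omega$, and let $Z$ be the union of the sets $x+y\s$ which contain a pole of positive order. Then $Z$ is a locally finite union of 2-spheres and real points in $\Omega$, and $f$ extends to a regular function on $\Omega\setminus Z$. On each 2-sphere, $\ord_f$ is constant except possibly at one point, where it is smaller.
\end{thm}

In \cite{poles,singularities} the theorem is reached through the regular product, the theory of zeros, the representation of $f$ as a quotient and a factorization at the sphere. Ghiloni, Perotti and Stoppato \cite{alternative} derive it from spherical Laurent expansions. The most direct treatments known to us use stem functions: see Altavilla \cite[Section 4.5]{altavilla} and Hu and Luan \cite[Lemma 2.3 and Remark 2.9]{huluan}. There $f$ is first encoded as a meromorphic map into $\hh\otimes_\rr\cc$. The orders of its four components determine a power of $(q-x)^2+y^2$ to be factored out. The remaining factor is regular near $x+y\s$ and does not vanish identically on it, and the exceptional point is found by studying its zeros.

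In section \ref{structuresection} we dispense with all these steps. Any slice is a linear combination of any two others, with constant coefficients, so it cannot grow faster than both of them:
$$\ord_f(w_K)\leq\max\{\ord_f(w_I),\ord_f(w_J)\}\qquad\text{whenever } I\neq J.$$
The choice $J=-I$ locates the poles. Exchanging the roles of $J$ and $K$ gives the constancy of the order and the uniqueness of the exception.

The linear relation is the general representation formula of Colombo, Gentili, Sabadini and Struppa \cite{extension} (see also \cite[Proposition 6]{stem}), whose brief proof we include. Its case $J=-I$ is used in \cite[Lemma 2.3]{huluan} to bound the stem near a pole, and our check of smoothness is the standard one, found in the same lemma. Our contribution is to read the theorem off the above inequality for \emph{arbitrary} pairs $I,J$, an argument which we have not found in the literature.

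Sections \ref{preliminarysection} and \ref{structuresection} contain the whole proof of theorem \ref{main}, and assume only elementary complex analysis. For completeness, we then recover the companion results of \cite{poles}: the representation of semiregular functions as quotients in section \ref{quotientsection}, and the two factorization theorems in section \ref{factorizationsection}.


\section{Preliminary results}\label{preliminarysection}

Fix $I\in\s$ and let $z\in\cc$ act on $\hh$ as left multiplication by $z_I$. This makes $\hh$ a complex vector space of dimension two, and $(\partial_x+I\partial_y)\varphi=0$ becomes the Cauchy--Riemann equation. We call its real differentiable solutions \emph{$I$-holomorphic}. They are ordinary holomorphic maps into $\cc^2$, so the following classical facts apply to them.

\begin{enumerate}
\item[(A)] \emph{Identity principle.} Let $E$ be closed and discrete in $D$. An $I$-holomorphic function on $D\setminus E$ which vanishes at the real points vanishes identically. Indeed, $D\setminus E$ is connected and contains a real interval.

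\item[(B)] \emph{Order and growth.} If $\varphi$ is $I$-holomorphic in a punctured disc about $w$, set
$$\nu(\varphi,w)=\sup\{n\in\zz : |\varphi(z)|=O(|z-w|^n)\text{ as } z\to w\}.$$
This is the index of the first non-zero Laurent coefficient. It equals $-\infty$ at an essential singularity and $+\infty$ for the zero function. The singularity is removable if and only if $\nu\geq0$, and the order of a pole is $\max\{0,-\nu\}$.

\item[(C)] \emph{Taylor series.} If $\varphi$ is $I$-holomorphic for $|z-r|<\rho$ with $r\in\rr$, then $\varphi(z)=\sum_{n\in\nn}(z_I-r)^na_n$ there. The coefficients $a_n$ depend only on the restriction of $\varphi$ to $\rr$.
\end{enumerate}

The series $\sum_{n\in\nn}(q-r)^na_n$ arising in (C) defines a smooth regular function on $B(r,\rho)$. It can be differentiated termwise because the partial derivatives of $q^n$ of order $k\leq n$ are bounded by $n^k|q|^{n-k}$.


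\section{Structure of the poles}\label{structuresection}

Let $f:\Omega\setminus\Sigma\to\hh$ be regular, with $\Sigma$ as in definition \ref{definition}. Each $f_I$ is $I$-holomorphic outside a closed discrete subset of $D$, and all slices agree on the real axis.

\begin{lem}[\cite{extension}]\label{three}
Let $I,J,K\in\s$ with $I\neq J$. Wherever the three slices are defined,
\begin{equation}\label{relation}
f_K=af_I+bf_J,\qquad a=(K-J)(I-J)^{-1},\quad b=(K-I)(J-I)^{-1}.
\end{equation}
\end{lem}

\begin{proof}
For $U,V\in\s$ we have $(U-V)V=UV+1=-U(U-V)$. Therefore
$$aI(I-J)=-a(I-J)J=-(K-J)J=K(K-J)=Ka(I-J).$$
Thus $aI=Ka$, and $(\partial_x+K\partial_y)(af_I)=a(\partial_x+I\partial_y)f_I=0$. By symmetry, $bf_J$ is $K$-holomorphic too. Since $a+b=1$, the two sides of (\ref{relation}) agree on the real axis, and (A) applies.
\end{proof}

\begin{thm}\label{orders}
Fix $w\in D$ and write $\nu_I=\nu(f_I,w)$. Then
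\begin{equation}\label{inequality}
\nu_K\geq\min\{\nu_I,\nu_J\}\qquad\text{whenever } I\neq J.
\end{equation}
Consequently $I\mapsto\nu_I$ is constant except possibly at one unit, where it is larger.
\end{thm}

\begin{proof}
If $f_I$ and $f_J$ are $O(|z-w|^n)$ then so is $f_K$, by (\ref{relation}). This proves (\ref{inequality}). If the function is not constant, choose $I,J$ with $\nu_I>\nu_J$. For every $K\neq I$, inequality (\ref{inequality}) gives both
$$\nu_K\geq\min\{\nu_I,\nu_J\}=\nu_J\qquad\text{and}\qquad\nu_J\geq\min\{\nu_I,\nu_K\}.$$
As $\nu_I>\nu_J$, the second of these forces $\nu_J\geq\nu_K$. Hence $\nu_K=\nu_J$.
\end{proof}

Since $f_{-I}(z)=f_I(\bar z)$, we have $\nu(f_{-I},\bar w)=\nu(f_I,w)$. In particular, for real $w$ no single unit can be exceptional. So $\nu_f(w_I)=\nu(f_I,w)$ depends only on the point $w_I\in\Omega$.

\begin{proof}[Proof of theorem \ref{main}]
The assertion on the order is theorem \ref{orders}, because $\ord_f=\max\{0,-\nu_f\}$.

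Now fix $I\in\s$ and let $E$ be the set of points at which $f_I$ or $f_{-I}$ has a pole of positive order. It is closed and discrete in $D$, and symmetric about $\rr$. By (\ref{inequality}) with $J=-I$, no slice has a pole of positive order outside $E$. Hence $Z=\{w_K : w\in E,\ K\in\s\}$, a locally finite union of 2-spheres and real points. Also $Z\subseteq\Sigma$, because $\Sigma$ is closed and the poles of positive order are dense in $Z$ by the first assertion.

By (B), every slice extends holomorphically to $D\setminus E$. This extends $f$ to $\Omega\setminus Z$ without ambiguity: a non-real point lies on only one line $L_K$, and at a real point the new value is a limit along $\rr$. It remains to check differentiability. By continuity, (\ref{relation}) with $J=-I$ holds on all of $D\setminus E$:
$$f(x+yK)=\tfrac12(1-KI)\,f_I(x+iy)+\tfrac12(1+KI)\,f_{-I}(x+iy).$$
Thus $f$ is smooth off $\rr$, where $x$, $y>0$ and $K$ are smooth functions of $q=x+yK$. About a real point $r\notin E$, all slices have the same Taylor coefficients on a common disc, by (C). So $f$ is a power series in $q-r$ near $r$, and is smooth there as well.
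\end{proof}

The exception does occur, as the following example from \cite{poles} shows.

\begin{ex}
Let $f(q)=(q^2+1)^{-1}(q-I)$ with $I\in\s$. The order of $f$ is $0$ at $I$ and $1$ at every other point of $\s$.
\end{ex}

\begin{rmk}
Theorem \ref{orders} allows any value of $\nu$. Positive values give the result of \cite{advances} that a regular function with two zeros on a sphere vanishes on all of it. The value $-\infty$ gives the result of \cite{alternative} that if one point of a sphere is an essential singularity, then all but at most one are.
\end{rmk}


\section{Regular quotients}\label{quotientsection}

From now on $\Omega$ is a ball centered at $0$, so that regular functions on $\Omega$ are power series by (C). We recall the operations used in \cite{poles}. For $g=\sum q^na_n$ and $h=\sum q^nb_n$, one sets
$$g*h=\sum_{k,l\in\nn}q^{k+l}a_kb_l,\qquad g^c=\sum_{n\in\nn}q^n\bar a_n,\qquad g^s=g*g^c$$
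and, if $g\not\equiv0$, $g^{-*}*h=(g^s)^{-1}(g^c*h)$ and $g^{-*}=g^{-*}*1$. For real $t$ these are the pointwise operations:
$$(g*h)(t)=g(t)h(t),\qquad g^s(t)=|g(t)|^2,\qquad (g^{-*}*h)(t)=g(t)^{-1}h(t).$$
The series $g^s$ has real coefficients, so on every slice it acts as a non-zero scalar holomorphic function. Hence $g^{-*}*h$ is semiregular.

We identify semiregular functions which have the same meromorphic slices. By (A), \emph{an identity between semiregular functions need only be checked on the real axis}, away from a discrete set. This replaces the formula for the non-real values of a quotient in Stoppato's proof of the next result \cite[Theorems 1.5 and 6.1]{poles}.

\begin{thm}\label{quotient}
Let $f$ be semiregular on $B(0,R_0)$, let $0<R<R_0$ and let $I\in\s$. List the poles of $f$ in $B(0,R)\cap L_I$ as $p_1,\dots,p_n$, each repeated according to its order, and put $P=(q-p_1)*\dots*(q-p_n)$. There is exactly one regular $g$ on $B(0,R)$ such that $f=P^{-*}*g$ there, and $g(p_j)\neq0$ for all $j$. In particular $f=(P^s)^{-1}(P^c*g)$ has a real polynomial denominator.
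\end{thm}

\begin{proof}
The list is finite because $R<R_0$. As $L_I$ is commutative, $P(z_I)=\prod_j(z_I-p_j)$. So $P(z_I)f_I(z)$ is $I$-holomorphic for $|z|<R$, and is non-zero where $z_I=p_j$. Expand it as $\sum z_I^na_n$ and put $g(q)=\sum q^na_n$. Then $g(t)=P(t)f(t)$ on the real axis. This equation is equivalent to $f=P^{-*}*g$, and it determines $g$.
\end{proof}


\section{Factorization at a sphere}\label{factorizationsection}

Let $f,h$ be semiregular on $B=B(0,R_0)$. On any smaller ball, theorem \ref{quotient} gives $f=M^{-1}u$ and $h=N^{-1}v$, with $M,N$ real polynomials and $u,v$ regular. The functions $(MN)^{-1}(u*v)$ and $M^{-2}u^s$ equal $f(t)h(t)$ and $|f(t)|^2$ on the real axis. By (A) they do not depend on the choices made, and they define semiregular functions $f*h$ and $f^s$ on $B$. This is the product of \cite{poles}, which has the same values on $\rr$. We will use three facts, in which $S=x+y\s\subseteq B$ is a 2-sphere.

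\begin{enumerate}
\item[(i)] If $Q\not\equiv0$ is a polynomial with coefficients in $L_I$, then $(Q*f)_I(z)=Q(z_I)f_I(z)$ and $(Q^{-*}*f)_I(z)=Q(z_I)^{-1}f_I(z)$. This follows from (A).
\item[(ii)] If $\nu_f\geq0$ at two points of $S$, then $\nu_f\geq0$ on $S$ and $f$ is regular near $S$. This follows from (\ref{inequality}) and theorem \ref{main}.
\item[(iii)] If $\nu_f\geq0$ on $S$, then $\nu_{f^s}\geq0$ on $S$. Indeed, the denominator $M=P^s$ of theorem \ref{quotient} then has no zeros on $S$.
\end{enumerate}

\begin{thm}\label{polefactorization}
Let $f$ be semiregular on $B$ and let $p\in B\setminus\rr$. Put $m=\ord_f(p)$, $n=\ord_f(\bar p)$ and $Q=(q-p)^{*m}*(q-\bar p)^{*n}$, where the exponents denote $*$-powers. There is exactly one semiregular $g$ on $B$ with $f=Q^{-*}*g$. It is regular near the sphere through $p$. Moreover, $g(p)\neq0$ if $m>0$, and $g(\bar p)\neq0$ if $n>0$.
\end{thm}

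\begin{proof}
Comparison on the real axis shows that $g=Q*f$ is the unique solution. By (i), $\nu_g(p)=\nu_f(p)+m\geq0$, with equality if $m>0$. The same holds for $\bar p$ and $n$. Now apply (ii).
\end{proof}

\begin{rmk}
In \cite[Theorem 1.6]{poles}, both values of $g$ are said to be non-zero as soon as one of $m,n$ is positive. That clause has to be read as above: for $f=(q-\bar p)^{-*}*(q-p)$ we have $m=0$, $n=1$ and $g=q-p$.
\end{rmk}

We end with \cite[Theorem 1.8]{poles}. The use of the symmetrization to stop the iteration is taken from that paper.

\begin{thm}\label{factorization}
Let $f\not\equiv0$ be semiregular on $B$, let $S=x+y\s\subseteq B$ and put $\Delta(q)=(q-x)^2+y^2$. Then
$$f=\Delta^m\,(q-p_1)*\dots*(q-p_n)*g,$$
where $m\in\zz$, $n\in\nn$, the points $p_j\in S$ satisfy $p_{j+1}\neq\bar p_j$, and $g$ is semiregular on $B$ with neither poles nor zeros on $S$.
\end{thm}

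\begin{proof}
By (A) no slice of $f$ vanishes identically, so $\nu_f$ takes integer values. If $y=0$, write $\nu_f(x)=2m+n$ with $n\in\{0,1\}$ and take $g=(q-x)^{-2m-n}f$.

Suppose $y\neq0$. Call a semiregular function $h$ \emph{reduced} if $\min_S\nu_h=0$. By (ii) and theorem \ref{orders}, such a function is regular near $S$ and has at most one zero on $S$. The slices of $\Delta$ have simple zeros, so $g_0=\Delta^{-m}f$ is reduced for $m=\min_S\nu_f$.

If $g_{k-1}$ is reduced and vanishes at $p_k\in S$, put $g_k=(q-p_k)^{-*}*g_{k-1}$. By (i), $\nu_{g_k}(p_k)\geq0$ and $\nu_{g_k}(\bar p_k)=0$. Hence $g_k$ is reduced by (ii), and its zero $p_{k+1}$ on $S$, if there is one, differs from $\bar p_k$.

Since $|t-p_j|^2=\Delta(t)$ for real $t$, we have $g_0^s=\Delta^kg_k^s$. By (iii), $k\leq\nu_{g_0^s}(p_1)$. This bound is finite, because $g_0^s(t)=|g_0(t)|^2$ does not vanish identically. So the process stops at some $g_n$ without zeros on $S$, and we take $g=g_n$.
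\end{proof}


\end{document}
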